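\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hol}{\dot{C}^{0,\omega}}
\newcommand{\VC}{\dot{\mathrm{VC}}{}^{0,\omega}}
\newcommand{\VCs}{\dot{\mathrm{VC}}{}^{0,\omega}_{\mathrm{small}}}
\newcommand{\bs}{\mathrm{bs}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Smooth approximation in H\"older spaces without separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mudarra and Oikari proved that $C^k$ Lipschitz functions are dense in the vanishing H\"older spaces over a separable space with a $C^k$ Lipschitz bump. We extend their theorem to all weakly compactly generated spaces. To do so we show that on such a space, given the bump, every $L$-Lipschitz function is a uniform limit of $(3L+\e)$-Lipschitz $C^k$ functions. In the larger class of spaces with a projectional skeleton, we show that the $C^k$ members of a vanishing H\"older space are dense exactly when one of them is a bump.
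\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $X\neq\{0\}$ be a real normed space and let $k\in\N\cup\{\infty\}$. Throughout, $\omega:(0,\infty)\to(0,\infty)$ is non-decreasing and satisfies
\begin{equation}\label{eq:mod}
\lim_{t\to0}\omega(t)=0,\qquad \lim_{t\to\infty}\omega(t)=\infty,\qquad
\lim_{t\to0}\frac{t}{\omega(t)}=0,\qquad \sup_{t>0}\frac{\omega(2t)}{\omega(t)}<\infty.
\end{equation}
The H\"older space $\Hol(X)$ is the set of $f:X\to\R$ with
\[
\|f\|_\omega=\sup_{x\neq y}\frac{|f(x)-f(y)|}{\omega(\|x-y\|)}<\infty.
\]
Such a function lies in $\VCs(X)$ if the quotient tends to zero uniformly as $\|x-y\|\to0$. It lies in $\VC(X)$ if the same happens also as $\|x-y\|\to\infty$ and as $\min(\|x\|,\|y\|)\to\infty$. Mudarra and Oikari \cite[Theorem 3.3]{MO} showed that, for every normed space,
\begin{equation}\label{eq:MO}
\VCs(X)=\overline{\Lip(X)\cap\Hol(X)},\qquad \VC(X)=\overline{\Lip_{\bs}(X)}.
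\end{equation}
Here closures are taken in $\|\cdot\|_\omega$, and ``bs'' stands for bounded support. By their general theorem on smooth approximation \cite[Theorem 1.3]{MO}, the Lipschitz functions in \eqref{eq:MO} can be chosen of class $C^k$ if $X$ is \emph{separable} and has a $C^k$ Lipschitz bump. Beyond the separable case they treat $c_0(\Gamma)$, and super-reflexive spaces with $C^{1,\alpha}$ smoothness.

Separability enters through a theorem of H\'ajek and Johanis \cite{HJ} on uniform approximation of Lipschitz functions by smooth Lipschitz functions. Their general method needs an embedding of $X$ into some $c_0(\Gamma)$, and no space of non-trivial cotype and density at least $\sup_n\aleph_n$ has even a uniform embedding of this kind \cite{HJS}. Smooth Lipschitz approximation on weakly compactly generated (WCG) spaces was announced by Fry, who later reported a gap in the proof \cite{Fry}. A preprint of Fry and Keener \cite{FK}, which we do not use, states a version under the stronger hypothesis of a $C^k$ norm. The subsequent paper \cite[Section 1]{JS} records the WCG problem as open, already for $k=1$. For super-reflexive spaces and $k=1$ it was solved by Johanis \cite{Jo} and in \cite{MO}. Recently Wang \cite{Wang} approximated $C^1$ maps, together with their derivatives, by real-analytic maps on complemented subspaces of spaces that have a separating polynomial and an unconditional finite-dimensional decomposition. Combined with \cite{Jo}, this handles every $k$ on those spaces, which include all Hilbert spaces.

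In this article we solve the problem for all WCG spaces and all $k$. For convergence in $\|\cdot\|_\omega$ we go further, and weaken the hypotheses on both the space and the bump.

\subsection*{Notation}
Smoothness is meant in the Fr\'echet sense. A \emph{bump} is a non-zero real function with bounded support. We write $u_+=\max(u,0)$, and $\tau=o(\sigma)$ always refers to $t\to0$.

\subsection{Main results}
Recall that a Banach space is WCG if it is the closed span of a weakly compact set. Separable Banach spaces, reflexive spaces and the spaces $c_0(\Gamma)$ are WCG.

\begin{theorem}\label{thm:wcg}
Let $X$ be a WCG Banach space and let $\omega$ satisfy \eqref{eq:mod}. The following are equivalent.
\begin{itemize}
\item[(a)] $X$ has a $C^k$ Lipschitz bump.
\item[(b)] $\overline{C^k(X)\cap\Lip(X)\cap\Hol(X)}=\VCs(X)$.
\item[(c)] $\overline{C^k_{\bs}(X)\cap\Lip(X)}=\VC(X)$.
\item[(d)] For all $f\in\Lip(X)$ and $\e>0$ there is $g\in C^k(X)$ with
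\[
\sup_X|f-g|\leq\e,\qquad \Lip(g)\leq3\Lip(f)+\e.
\]
\end{itemize}
If $X$ is separable or super-reflexive, the factor $3$ in \textup{(d)} can be replaced by $1$.
\end{theorem}

In particular, (b)--(d) hold with $k=1$ on every reflexive space, and with $k=\infty$ on every closed subspace of $L^p(\mu)$ when $p$ is an even integer and $\mu$ is any measure. See Remark \ref{rem:examples}.

Our second theorem concerns spaces with a projectional skeleton, whose definition is recalled in Section \ref{sec:holder}. This class contains the WCG spaces and, more generally, the Plichko spaces \cite{Ku}. The bump is no longer assumed to be Lipschitz.

\begin{theorem}\label{thm:skeleton}
Let $X$ be a separable normed space or a Banach space with a projectional skeleton, and let $\omega$ satisfy \eqref{eq:mod}. The following are equivalent.
\begin{itemize}
\item[(a)] $X$ has a $C^k$ bump that belongs to $\VCs(X)$.
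\item[(b)] $\overline{C^k(X)\cap\VCs(X)}=\VCs(X)$.
\item[(c)] $\overline{C^k_{\bs}(X)\cap\VCs(X)}=\VC(X)$.
\end{itemize}
\end{theorem}

Like \cite[Theorem 1.3]{MO}, both theorems are about real-valued functions. Appendix \ref{app} shows that they fail for general Banach targets, even on a subspace of $\ell_4$.

The main tool, proved in Section \ref{sec:insertion}, turns pointwise approximation from above and below into uniform approximation. It permits an induction on the density of $X$ in which each step loses a constant factor. To pass limit cardinals we must recover this loss. In Section \ref{sec:holder} the condition $t=o(\omega)$ absorbs it, and we obtain Theorem \ref{thm:skeleton}. In Section \ref{sec:lip} we prove the $C^1$ case of Theorem \ref{thm:wcg}(d) without induction, and use it to reset the Lipschitz constant at each step.

\section{Smooth maxima and insertion}\label{sec:insertion}

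In this section $X$ is any normed space. A \emph{gauge} is a non-decreasing subadditive function $\sigma:[0,\infty)\to[0,\infty)$ with $\sigma(t)\geq t$ and $\lim_{t\to0}\sigma(t)=0$. A function $u$ \emph{has modulus} $\sigma$ if $|u(x)-u(y)|\leq\sigma(\|x-y\|)$ for all $x,y$. We set
\[
\A_\sigma=\A^k_\sigma(X)=\{\text{uniform limits on $X$ of $C^k$ functions with modulus }\sigma\},
\]
and write $\A^k_L$ when $\sigma(t)=Lt$. The class $\A_\sigma$ is closed under uniform limits, and $\A_\sigma+\A_\tau\subset\A_{\sigma+\tau}$. We use two further rules without comment.
\begin{itemize}
\item If $u_1,\dots,u_n\in\A_\sigma$ and $\Theta:\R^n\to\R$ is $L$-Lipschitz for the maximum norm, $L\geq1$, then $\Theta(u_1,\dots,u_n)\in\A_{L\sigma}$. This follows by mollifying $\Theta$. In particular, $\A_\sigma$ is closed under finite maxima and minima.
\item If $u\in\A^k_\sigma(Z)$ and $T:X\to Z$ is affine and $N$-Lipschitz, $N\in\N$, then $u\circ T\in\A^k_{N\sigma}(X)$. This follows from subadditivity.
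\end{itemize}

We first smooth an infinite maximum by an implicit equation, a familiar device from the construction of smooth norms; see \cite[Chapter V]{DGZ} and \cite{Hay}.

\begin{lemma}\label{lem:max}
Let $m$ and $H_i$, $i\in I$, be continuous functions on $X$, and let $\delta_i>0$. Assume that
\begin{itemize}
\item[(i)] for each $x$ there is $i$ with $H_i(x)-\delta_i>m(x)$;
\item[(ii)] for each $t>0$ the family $(\{H_i>m+t\})_{i\in I}$ is locally finite;
\item[(iii)] $H_i$ is $C^k$ on the open set $\{H_i>m\}$.
\end{itemize}
Then there is $g\in C^k(X)$ with $m<g\leq\sup_iH_i$ and the following properties. If every $H_i$ has modulus $\sigma$, so does $g$. If $\|DH_i\|\leq L$ on $\{H_i>m\}$ for every $i$, then $g$ is $L$-Lipschitz.
\end{lemma}

\begin{proof}
Take $\psi\in C^\infty(\R)$ with $\psi=0$ on $(-\infty,0]$, $\psi'>0$ on $(0,\infty)$ and $\psi(1)=1$. On the open set $U=\{(x,s):s>m(x)\}$ define
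\[
F(x,s)=\sum_{i\in I}\psi\Big(\frac{H_i(x)-s}{\delta_i}\Big).
\]
By (ii) the sum is locally finite on $U$. Near $(x,s)\in U$, the $i$th term is $C^k$ by (iii) if $H_i(x)>m(x)$, and vanishes otherwise. So $F\in C^k(U)$.

For fixed $x$, the function $F(x,\cdot)$ is non-increasing, with negative derivative wherever it is positive. It takes a value at least $1$ by (i). It vanishes for $s\geq\sup_iH_i(x)$, and this supremum is finite by (ii). Hence $F(x,g(x))=1$ has a unique solution $g(x)$, which obeys the stated bounds. By the implicit function theorem $g$ is $C^k$, and $Dg(x)$ is a convex combination of those $DH_i(x)$ for which $H_i(x)>g(x)$. This gives the Lipschitz assertion.

Suppose that every $H_i$ has modulus $\sigma$ and that $s:=g(x)-\sigma(\|x-y\|)>g(y)$ for some $x,y$. Then $F(y,s)<1$. But $H_i(y)-s\geq H_i(x)-g(x)$ for all $i$, so $F(y,s)\geq1$, a contradiction.
\end{proof}

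The next lemma uses the standard idea of weighting the points of a scattered compact space by their height. Let $K=\Gamma\cup\{\infty\}$ be the one-point compactification of a discrete set $\Gamma$.

\begin{lemma}\label{lem:scattered}
Let $S\subset K^n$ be closed and non-empty. Let $G_p\in\A_\sigma$ for $p\in S$, and suppose that $p\mapsto G_p(x)$ is continuous for each $x$. Then $\max_{p\in S}G_p$ and $\min_{p\in S}G_p$ belong to $\A_\sigma$.
\end{lemma}

\begin{proof}
It suffices to treat the maximum. Let $h(p)$ be the number of coordinates of $p$ equal to $\infty$. The set
\begin{equation}\label{eq:Up}
U_p=\{q\in K^n:\ q_i=p_i\text{ whenever }p_i\neq\infty\}
\end{equation}
is a neighbourhood of $p$, and $h(q)\leq h(p)-1$ on $U_p\setminus\{p\}$. Given $\e>0$, put $E_p=G_p+6\e h(p)$ and $M=\sup_{p\in S}E_p$. These functions have modulus $\sigma$.

For fixed $x$, only finitely many $q\in S$ satisfy $E_q(x)>M(x)-5\e$, since an accumulation point $p$ of such $q$ would have $E_p(x)\geq M(x)+\e$. By equicontinuity, the sets $\{E_p>M-4\e\}$ form a locally finite family. Choose $H_p\in C^k(X)$ with modulus $\sigma$ and $E_p-\e\leq H_p\leq E_p$. Lemma \ref{lem:max} applies with $m=M-4\e$ and $\delta_p=\e$. It gives $g\in C^k(X)$ with modulus $\sigma$ and $|g-\max_pG_p|\leq(6n+4)\e$.
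\end{proof}

We now come to the main tool. Step 1 of its proof adapts the lattice argument of the Kat\v etov--Tong insertion theorem \cite{Tong}. Step 2 uses the jump after the last maximizing ordinal, as in Talagrand's smooth renorming of spaces of continuous functions on ordinal intervals; see \cite{Hay}. Ordinal intervals carry the order topology.

\begin{proposition}[Insertion]\label{prop:insert}
Let $\kappa>0$ be a limit ordinal and let $a_\alpha\leq f\leq b_\alpha$, $\alpha\leq\kappa$, be real functions on $X$ with $a_\kappa=b_\kappa=f$. Assume that $a_\alpha,b_\alpha\in\A_\sigma$ for $\alpha<\kappa$, and that $\alpha\mapsto a_\alpha(x)$ and $\alpha\mapsto b_\alpha(x)$ are continuous on $[0,\kappa]$ for each $x$. Then $f\in\A_{\lambda\sigma}$ for every $\lambda>1$.
\end{proposition}

For $\kappa=\aleph_0$, the hypothesis says that $f$ is the pointwise limit of a sequence of minorants in $\A_\sigma$ and of a sequence of majorants in $\A_\sigma$.

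\begin{proof}
Fix $\e,\eta\in(0,1)$. As a pointwise limit, $f$ has modulus $\sigma$.

\emph{Step 1: a maximum that is not attained at $\kappa$.} Let $\alpha^-$ be the predecessor of $\alpha$ if $\alpha$ is a successor, and let $\alpha^-=\alpha$ if $\alpha$ is a limit. Put $c_\alpha=b_\alpha+\eta(b_\alpha-a_\alpha)$ and
\[
G_0=a_0+2\e,\qquad G_\alpha=\min(a_\alpha+2\e,\,c_{\alpha^-})\quad(0<\alpha\leq\kappa).
\]
Then $G_\alpha\in\A_{(1+2\eta)\sigma}$ for $\alpha<\kappa$, and $G_\kappa=f$. Since $\alpha\mapsto\alpha^-$ is continuous, so is $\alpha\mapsto G_\alpha(x)$. Hence $m=\max_{\alpha\leq\kappa}G_\alpha$ is well defined and has modulus $(1+2\eta)\sigma$. We claim that
\begin{equation}\label{eq:m}
f+\eta\e\leq m\leq f+2\e.
\end{equation}
The upper bound is clear. Given $x$, let $\alpha$ be the first ordinal with $b_\alpha(x)-a_\alpha(x)\leq\e$. Then $a_\alpha(x)+2\e\geq f(x)+\e$. If $\alpha>0$, then also $b_{\alpha^-}(x)-a_{\alpha^-}(x)\geq\e$, by minimality and, in the limit case, continuity. So $c_{\alpha^-}(x)\geq f(x)+\eta\e$, and \eqref{eq:m} follows.

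\emph{Step 2: smoothing the maximum.} For $\alpha<\kappa$ let $d_\alpha=\eta(G_\alpha-G_{\alpha+1})_+$. Given $x$ and $t>0$, only finitely many $\alpha$ have $d_\alpha(x)>t/2$. Otherwise there would be a strictly increasing sequence $\alpha_j$ of them, whereas $G_{\alpha_j}(x)$ and $G_{\alpha_j+1}(x)$ have the same limit. By equicontinuity, $(\{d_\alpha>t\})_{\alpha<\kappa}$ is locally finite.

For $n\in\N$ put $\e_n=2^{-n}\e$ and
\[
E_{\alpha,n}=G_\alpha+\min(d_\alpha,\e_n)\in\A_{(1+2\eta)^2\sigma}.
\]
Choose $H_{\alpha,n}\in C^k(X)$ with modulus $(1+2\eta)^2\sigma$ and $E_{\alpha,n}-\e_n/3\leq H_{\alpha,n}\leq E_{\alpha,n}$, and set $\delta_{\alpha,n}=\e_n/3$.

We check the hypotheses of Lemma \ref{lem:max}. If $H_{\alpha,n}(x)>m(x)+t$, then $d_\alpha(x)>t$ and $\e_n>t$, which gives (ii). For (i), fix $x$. The closed set $\{\alpha:G_\alpha(x)=m(x)\}$ has a largest element $\alpha$. By \eqref{eq:m} we have $\alpha<\kappa$, and so $d_\alpha(x)>0$. If $\e_n\leq d_\alpha(x)$, then $H_{\alpha,n}(x)-\delta_{\alpha,n}\geq m(x)+\e_n/3$.

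The lemma yields $g\in C^k(X)$ with modulus $(1+2\eta)^2\sigma$ and $f\leq g\leq f+3\e$. As $\e$ and $\eta$ are arbitrary, the proof is complete.
\end{proof}

\section{H\"older approximation in spaces with a projectional skeleton}\label{sec:holder}

In this section we prove Theorem \ref{thm:skeleton}. Call a normed space $Z$ \emph{$\sigma$-smoothable} if every $1$-Lipschitz function $Z\to\R$ belongs to $\A^k_\sigma(Z)$.

A \emph{projectional skeleton} on a Banach space $X$ is a family $(P_s)$ of bounded projections, indexed by a directed set, with the following properties. The ranges are separable and cover $X$. If $s\leq t$, then $P_sP_t=P_tP_s=P_s$. Each increasing sequence $(s_n)$ has a supremum $s$, and $\bigcup_nP_{s_n}X$ is dense in $P_sX$. It is a \emph{$1$-skeleton} if $\|P_s\|\leq1$ for all $s$.

A \emph{projectional resolution of the identity} (PRI) on a Banach space $Z$ of uncountable density $\kappa$ is a chain of projections $(P_\alpha)_{\alpha\leq\kappa}$ of which we need only these properties: $\|P_\alpha\|\leq1$, $P_\kappa=\mathrm{Id}$, the maps $\alpha\mapsto P_\alpha x$ are continuous, and the \emph{proper ranges} $P_\alpha Z$, $\alpha<\kappa$, have density less than $\kappa$. We quote two facts.
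\begin{itemize}
\item[(P1)] A space with a projectional skeleton has a $1$-skeleton in an equivalent norm. A non-separable space with a $1$-skeleton has a PRI whose ranges have $1$-skeletons \cite{Ku,Kalenda}.
\item[(P2)] A non-separable WCG space has a PRI, and its ranges are WCG. This is the Amir--Lindenstrauss theorem; see \cite[Chapter VI]{DGZ}.
\end{itemize}

\subsection{The induction step}
The bump is used only to produce the following substitute for the norm.

\begin{lemma}\label{lem:rho}
Let $\tau$ be a gauge and let $X$ have a $C^k$ bump with modulus $\tau$. Then there are $C\geq1$ and $\rho\in\A^k_{C\tau}(X)$ with
\begin{equation}\label{eq:rho}
\rho(0)=0,\qquad \rho(x)\geq\min(\|x\|,1)\quad(x\in X).
\end{equation}
\end{lemma}

\begin{proof}
Translate and dilate the bump, and compose it with a smooth Lipschitz function. This gives a $C^k$ function $\chi:X\to[0,1]$ with modulus $C_0\tau$ such that $\chi(x)=1$ for $\|x\|\geq1$ and $\chi(x)=0$ for $\|x\|\leq2^{-N}$, for some $N\in\N$. Put
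\[
\rho(x)=\sum_{j\geq0}2^{-j}\chi(2^jx).
\]
Summing the terms with $2^{-j}\leq\|x\|$ gives \eqref{eq:rho}.

Let $\|y\|\leq\|x\|$ and $t=\|x-y\|$. The terms with $2^{-j}\leq t$ change by at most $2t$ in total between $x$ and $y$. Any other term can change only if $2^{-N}<2^j\|x\|<2$, which holds for at most $N+1$ indices. Each of these changes by at most $2^{-j}C_0\tau(2^jt)\leq C_0\tau(t)$. So all partial sums have modulus $(2+(N+1)C_0)\tau$, and they converge uniformly.
\end{proof}

\begin{lemma}\label{lem:step}
Let $Z$ be a normed space and let $\rho\in\A^k_\sigma(Z)$ satisfy \eqref{eq:rho} on $Z$. Suppose that $Z$ is separable, or has a PRI with $\sigma$-smoothable proper ranges. Then $Z$ is $20\sigma$-smoothable.
\end{lemma}

\begin{proof}
First let $f:Z\to[0,1]$ be $1$-Lipschitz, so that $|f(x)-f(y)|\leq\rho(x-y)$. If $(z_i)_{i\geq0}$ is dense in $Z$, the functions
\begin{equation}\label{eq:cones}
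a_n(x)=\max_{i\leq n}\big(f(z_i)-\rho(x-z_i)\big),\qquad
b_n(x)=\min_{i\leq n}\big(f(z_i)+\rho(x-z_i)\big)
\end{equation}
belong to $\A_\sigma$ and converge pointwise to $f$, from below and from above respectively. If $Z$ has a PRI as in the statement, take instead
\[
a_\alpha(x)=f(P_\alpha x)-\rho(x-P_\alpha x),\qquad
b_\alpha(x)=f(P_\alpha x)+\rho(x-P_\alpha x).
\]
These enclose $f$, depend continuously on $\alpha$, equal $f$ at $\alpha=\kappa$, and lie in $\A_{3\sigma}$ for $\alpha<\kappa$. In both cases Proposition \ref{prop:insert} gives $f\in\A_{4\sigma}$.

A general $1$-Lipschitz $f$ is cut into layers, as in \cite[Proposition 1]{HJ}. Let $f_j=\min((f-j)_+,1)$ for $j\in\mathbb Z$, and let $0<\e<1/10$. Choose $g_j\in C^k(Z)$ with modulus $4\sigma$ and $|g_j-f_j|\leq\e$. Choose a smooth $2$-Lipschitz $\theta:\R\to[0,1]$ with $\theta=0$ on $(-\infty,\e]$, $\theta=1$ on $[1-\e,\infty)$, and $|\theta(s)-s|\leq2\e$ on $[-\e,1+\e]$. Then $h_j=\theta\circ g_j$ satisfies $|h_j-f_j|\leq3\e$, and $h_j=f_j$ outside $\{j<f<j+1\}$. Define
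\[
g=\sum_{j\geq0}h_j+\sum_{j<0}(h_j-1)=f+\sum_{j\in\mathbb Z}(h_j-f_j).
\]
The first two sums are locally finite, so $g\in C^k(Z)$. The last sum has at most one non-zero term at each point. Hence $|g-f|\leq3\e$, and for $t=\|x-y\|$ we get $|g(x)-g(y)|\leq t+2(8\sigma(t)+t)\leq20\sigma(t)$.
\end{proof}

\subsection{Convergence in the H\"older seminorm}
We need two elementary lemmas. The second is a variant of \cite[Lemmas 3.2 and 3.4]{MO}.

\begin{lemma}\label{lem:between}
Let $\tau$ be a gauge, and let $w:(0,\infty)\to(0,\infty)$ be non-decreasing with $\tau=o(w)$. Then there is a gauge $\sigma$ with $\tau\leq\sigma\leq\tau+w$, $\tau=o(\sigma)$ and $\sigma=o(w)$.
\end{lemma}

\begin{proof}
Choose $t_j\downarrow0$ with $\tau(t_j)\leq2^{-j}$ and $\tau\leq2^{-j}w$ on $(0,t_j]$. Then $\sigma=\tau+\sum_{j\geq1}\min(\tau,\tau(t_j))$ is a gauge, and $\sigma\geq j\tau$ on $(0,t_j]$. The $j$th summand is $o(w)$ and is at most $2^{-j}w$ everywhere. So $\sigma\leq\tau+w$, and $\sigma=o(w)$ by dominated convergence.
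\end{proof}

\begin{lemma}\label{lem:dense}
Let $X$ be $\sigma$-smoothable, where $\sigma=o(\omega)$. Let $\mathcal C$ be the set of functions in $C^k(X)\cap\Hol(X)$ that have some multiple of $\sigma$ as a modulus. Then $\overline{\mathcal C}=\VCs(X)$ and $\overline{\mathcal C_{\bs}}=\VC(X)$.
\end{lemma}

\begin{proof}
We have $\mathcal C\subset\VCs(X)$, and $\mathcal C_{\bs}\subset\VC(X)$ because $\omega(t)\to\infty$ as $t\to\infty$. By \eqref{eq:MO} and homogeneity, it remains to approximate a $1$-Lipschitz $f\in\Hol(X)$. Take $g_n\in C^k(X)$ with modulus $\sigma$ and $|f-g_n|\leq3/n$.

If $f$ has bounded support, we can arrange the same for $g_n$. Indeed, start from an approximation with error $1/n$, and compose it with a smooth $1$-Lipschitz function that vanishes on $[-1/n,1/n]$ and is within $2/n$ of the identity.

For every $\delta>0$,
\[
\|f-g_n\|_\omega\leq\max\Big(\sup_{0<t\leq\delta}\frac{2\sigma(t)}{\omega(t)},\ \frac{6}{n\,\omega(\delta)}\Big).
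\]
Thus $g_n\in\mathcal C$. Letting $n\to\infty$ and then $\delta\to0$ shows that $\|f-g_n\|_\omega\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skeleton}]
Let $\varphi$ be a bump as in (a). Then
\[
\tau(t)=t+\sup\{|\varphi(x)-\varphi(y)|:\|x-y\|\leq t\}
\]
is a gauge with $\tau=o(\omega)$. By Lemma \ref{lem:dense}, (b) and (c) follow once $X$ is $\sigma$-smoothable for some gauge $\sigma=o(\omega)$. Renorming changes the gauges involved only by constant factors. So by (P1) we may assume that $X$ is separable or has a $1$-skeleton. After multiplying $\tau$ by a constant, Lemma \ref{lem:rho} gives $\rho\in\A^k_\tau(X)$ satisfying \eqref{eq:rho}.

\emph{Claim.} Let $Z\subset X$ be a subspace that is separable, or is closed and has a $1$-skeleton. Then $Z$ is $2\sigma$-smoothable for \emph{every} gauge $\sigma$ with $\tau=o(\sigma)$.

We use induction on the density of $Z$. Given $\sigma$, Lemma \ref{lem:between} provides a gauge $\sigma'\geq\tau$ with $\tau=o(\sigma')$ and $\sigma'=o(\sigma)$. If $Z$ is non-separable, then by (P1) and the induction hypothesis it has a PRI with $2\sigma'$-smoothable proper ranges. Whether or not $Z$ is separable, Lemma \ref{lem:step}, applied with $\rho|_Z$, shows that $Z$ is $40\sigma'$-smoothable.

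Choose $\delta>0$ with $40\sigma'\leq\sigma$ on $[0,\delta]$. Let $f$ be $1$-Lipschitz on $Z$, and let $g$ have modulus $40\sigma'$ and satisfy $|f-g|\leq\delta/2$. For $t=\|x-y\|$, the difference $|g(x)-g(y)|$ is at most $\sigma(t)$ if $t\leq\delta$, and at most $t+\delta\leq2\sigma(t)$ otherwise. So all sufficiently close approximants have modulus $2\sigma$, and the claim is proved. Now take $Z=X$, with $\sigma$ given by Lemma \ref{lem:between} for $w=\omega$.

For the converse implications, let $f(x)=(1-\|x\|)_+$, which lies in $\VC(X)$. Under (c), any sufficiently close approximant of $f$ is a bump as in (a). Under (b), take $g\in C^k(X)\cap\VCs(X)$ with $\|f-g\|_\omega\leq1/(4\omega(2))$, and add a constant so that $g(0)=1$. Then $g(x)\leq1/4$ for $1\leq\|x\|\leq2$. Let $\theta:\R\to[0,1]$ be smooth and Lipschitz, with $\theta=0$ on $(-\infty,1/4]$ and $\theta(1)=1$. Put $\varphi(x)=\theta(g(x))$ for $\|x\|<2$, and $\varphi(x)=0$ otherwise. This is a bounded $C^k$ bump that vanishes for $\|x\|\geq1$, and
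\[
|\varphi(x)-\varphi(y)|\leq\Lip(\theta)\,|g(x)-g(y)|\qquad\text{when }\|x-y\|<1.
\]
Hence $\varphi\in\VCs(X)$. Note also that $\varphi$ is Lipschitz if $g$ is.
\end{proof}

\section{Lipschitz approximation in weakly compactly generated spaces}\label{sec:lip}

\subsection{Approximation of class $C^1$}
A Banach space with a $C^1$ bump is an Asplund space \cite[Section II.5]{DGZ}. We quote two properties of a WCG Asplund space $X$ from \cite[Theorem 6.3]{HMVZ}.
\begin{itemize}
\item[(W1)] $X$ has a shrinking Markushevich basis. This is a biorthogonal system $(e_\gamma,e_\gamma^*)_{\gamma\in\Gamma}$ such that the spans of $(e_\gamma)$ and $(e^*_\gamma)$ are norm dense in $X$ and $X^*$, respectively.
\item[(W2)] $X$ has an equivalent norm whose dual norm $|\cdot|_*$ is locally uniformly rotund.
\end{itemize}

A $1$-Lipschitz function $f$ is the infimum of the cones $f(z)+\|\cdot-z\|$. We replace these cones by majorants that fall into countably many families of the kind treated in Lemma \ref{lem:scattered}. Each majorant combines finitely many functionals with the distance to a finite-dimensional set. The use of such distances goes back to Troyanski's renorming theorem \cite{Tr}.

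\begin{proposition}\label{prop:C1}
Let $X$ be a WCG Asplund space and let $f:X\to\R$ be $1$-Lipschitz. Then $f\in\A^1_\lambda(X)$ for every $\lambda>3$. If $X$ is separable or super-reflexive, this holds for every $\lambda>1$.
\end{proposition}

\begin{proof}
On a super-reflexive space, every $1$-Lipschitz function is a uniform limit of $1$-Lipschitz $C^1$ functions, by a theorem of Johanis \cite[Theorem 9]{Jo}. We turn to the other cases.

For $\delta>0$, the dual norm $(\|\cdot\|_*^2+\delta|\cdot|_*^2)^{1/2}$ is locally uniformly rotund, so its predual norm is $C^1$ away from the origin \cite[Chapter II]{DGZ}. These norms approach the given one as $\delta\to0$. Since the inequalities on $\lambda$ are strict, we may assume that $\|\cdot\|$ itself is $C^1$ away from the origin. Composing it with smooth $1$-Lipschitz approximations of the identity that are constant near $0$, we see that $\|\cdot\|\in\A^1_1$. For separable $X$ it now suffices to apply Proposition \ref{prop:insert} to the functions \eqref{eq:cones} with $\rho=\|\cdot\|$.

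In general, take the system in (W1) with $\|e_\gamma\|=1$, and put $\phi_\gamma=e_\gamma^*/\|e_\gamma^*\|$, $e_\infty=0$ and $\phi_\infty=0$. By biorthogonality and the density of the two spans, $\gamma\mapsto e_\gamma$ is weakly continuous on $K=\Gamma\cup\{\infty\}$, and $\gamma\mapsto\phi_\gamma$ is weak$^*$ continuous. Fix $\mu>1$.

\emph{Step 1: distance functions.} For $n\in\N$ and $p\in K^n$ let
\[
Q_p=\Big\{\sum_{i=1}^nt_ie_{p_i}:\ t\in[-n,n]^n\Big\},\qquad d_p(x)=\dist(x,Q_p).
\]
Since $Q_p$ is compact, $d_p$ is a uniform limit of finite minima of translates of the norm. Thus $d_p\in\A^1_1$.

We show that $p\mapsto d_p(x)$ is continuous. For $p'$ in the neighbourhood $U_p$ of \eqref{eq:Up}, we have $Q_p\subset Q_{p'}$ and hence $d_{p'}(x)\leq d_p(x)$. This gives upper semicontinuity. The map $(p,t)\mapsto x-\sum_it_ie_{p_i}$ is weakly continuous, so its norm is lower semicontinuous. Minimizing over the compact cube $[-n,n]^n$ preserves lower semicontinuity.

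\emph{Step 2: countably many majorants.} A \emph{pattern} $D$ consists of $n,m,J\in\N$ and rational numbers $v$, $s_j$ and $c_{ji}$, for $j\leq J$ and $i\leq m$. There are countably many patterns. For $(p,q)\in K^n\times K^m$ define
\[
\ell_{j,q}=\sum_{i=1}^mc_{ji}\phi_{q_i},\qquad
G^D_{p,q}(x)=v+\mu\max_{j\leq J}|\ell_{j,q}(x)-s_j|+(1+\mu)\,d_p(x).
\]
For fixed $x$, these depend continuously on $(p,q)$. Therefore the set
\[
S_D=\big\{(p,q)\in K^{n+m}:\ \|\ell_{j,q}\|\leq1\text{ for all }j,\ \text{ and }\ G^D_{p,q}\geq f\text{ on }X\big\}
\]
is closed. For $(p,q)\in S_D$ we have $G^D_{p,q}\in\A^1_{1+2\mu}$. When $S_D\neq\emptyset$, Lemma \ref{lem:scattered} gives
\[
B_D:=\min_{(p,q)\in S_D}G^D_{p,q}\in\A^1_{1+2\mu},\qquad B_D\geq f.
\]

\emph{Step 3: $\inf_DB_D=f$.} Let $z$ be in the span of $(e_\gamma)$, and let $\e>0$. Then $z\in Q_p$ for some $n$ and $p\in K^n$; we may pad $p$ with entries $\infty$ to make $n$ large. Let $E$ be the finite-dimensional span of $Q_p$. The rational combinations of the $\phi_\gamma$ of norm at most $1$ are dense in the unit ball of $X^*$. So there are $m,J$, a point $q\in K^m$ and rationals $c_{ji}$ such that $\|\ell_{j,q}\|\leq1$ and
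\[
\|y\|\leq\mu\max_{j\leq J}|\ell_{j,q}(y)|\qquad(y\in E).
\]
Given $x\in X$, pick $w\in Q_p$ with $\|x-w\|=d_p(x)$. Since $w-z\in E$,
\[
\|x-z\|\leq d_p(x)+\mu\max_j|\ell_{j,q}(w-z)|
\leq(1+\mu)\,d_p(x)+\mu\max_j|\ell_{j,q}(x)-\ell_{j,q}(z)|.
\]
Complete the pattern $D$ by choosing rationals with $|s_j-\ell_{j,q}(z)|\leq\e/\mu$ and $f(z)+\e\leq v\leq f(z)+2\e$. Then
\[
G^D_{p,q}(x)\geq f(z)+\|x-z\|\geq f(x)\qquad(x\in X),
\]
so $(p,q)\in S_D$ and $B_D(z)\leq G^D_{p,q}(z)\leq f(z)+3\e$. Thus the Lipschitz functions $\inf_DB_D$ and $f$ agree on a dense set, and hence everywhere.

\emph{Step 4: insertion.} Enumerate the functions $B_D$ and take successive finite minima. This gives a sequence in $\A^1_{1+2\mu}$ that decreases pointwise to $f$. The same argument for $-f$ gives a sequence in $\A^1_{1+2\mu}$ that increases pointwise to $f$. By Proposition \ref{prop:insert}, $f\in\A^1_\lambda$ for all $\lambda>1+2\mu$. Finally, let $\mu\downarrow1$.
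\end{proof}

\subsection{Approximation of class $C^k$}
For a $C^1$ function, approximation with some bound on the Lipschitz constant improves to approximation with almost the same constant. This principle comes from the work of Moulis and of H\'ajek and Johanis on fine approximation; see \cite{HJ}. We include a short proof.

\begin{lemma}\label{lem:reset}
Let $Z$ be $\sigma$-smoothable with $\sigma(t)=Ct$. For every $L$-Lipschitz $f\in C^1(Z)$ and $\e>0$, there is $g\in C^k(Z)$ with $|f-g|\leq\e$ and $\Lip(g)\leq L+\e$.
\end{lemma}

\begin{proof}
Put $\eta=\e/(2C)$ and $\e_n=2^{-n}\e$. Cover $Z$ by open balls on which $Df$ oscillates by at most $\eta$, and take a locally finite open refinement $(V_i)$. For each $i$ there is $\ell_i\in Z^*$ with $\|\ell_i\|\leq L$ such that $f-\ell_i$ is $\eta$-Lipschitz on $V_i$. Let
\[
E_{i,n}=f+\min\big(\eta\dist(\cdot,Z\setminus V_i),\,\e_n\big),
\]
where the distance to the empty set is $\infty$. The restriction of $E_{i,n}-\ell_i$ to $V_i$ has a $2\eta$-Lipschitz extension to $Z$. Approximating this extension and adding $\ell_i$ and a constant, we obtain an $(L+\e)$-Lipschitz $h_{i,n}\in C^k(Z)$ with
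\[
E_{i,n}-\e_n/3\leq h_{i,n}\leq E_{i,n}\qquad\text{on }V_i.
\]
We apply Lemma \ref{lem:max} with $m=f$, $H_{i,n}=\min(h_{i,n},E_{i,n})$ and $\delta_{i,n}=\e_n/3$. The set $\{H_{i,n}>f\}$ lies in $V_i$, where $H_{i,n}=h_{i,n}$. This gives (iii) and the bound $L+\e$ on the derivatives. It also gives (ii), since $H_{i,n}\leq f+\e_n$. Condition (i) holds because $E_{i,n}(x)=f(x)+\e_n$ for $x\in V_i$ and large $n$. The resulting $g$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wcg}]
Assume (a). Then $X$ and its closed subspaces are Asplund. By Lemma \ref{lem:rho}, there are $C\geq4$ and $\rho\in\A^k_C(X)$ satisfying \eqref{eq:rho}. We show by induction on the density that every closed WCG subspace $Z\subset X$ is $\lambda t$-smoothable for all $\lambda>3$.

If $Z$ is non-separable, then by (P2) and the induction hypothesis it has a PRI with $Ct$-smoothable proper ranges. Whether or not $Z$ is separable, Lemma \ref{lem:step} shows that $Z$ is $20Ct$-smoothable. So Lemma \ref{lem:reset} applies on $Z$ and gives
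\[
\A^1_{\lambda'}(Z)\subset\A^k_\lambda(Z)\qquad\text{whenever }1\leq\lambda'<\lambda.
\]
By Proposition \ref{prop:C1}, the left side contains all $1$-Lipschitz functions when $\lambda'>3$. This completes the induction.

Taking $Z=X$ and rescaling proves (d). For separable or super-reflexive $X$, the same inclusion with $\lambda'>1$ gives the factor $1$.

Next, (d) implies (b) and (c) by Lemma \ref{lem:dense} with $\sigma(t)=4t$. Each of (b) and (c) implies (a) by the last paragraph of the proof of Theorem \ref{thm:skeleton}.
\end{proof}

\begin{remark}\label{rem:examples}
We record some examples and the limits of the results.
\begin{enumerate}
\item By (W2), for $k=1$ the conditions of Theorem \ref{thm:wcg} hold exactly when the WCG space $X$ is Asplund. All reflexive spaces qualify.
\item For $1<p<\infty$, the norm of $L^p(\mu)$ is $C^\infty$ away from the origin if $p$ is an even integer, and $C^{\lceil p\rceil-1}$ otherwise \cite[Theorem V.1.1]{DGZ}. So Theorem \ref{thm:wcg} applies, with this smoothness and the factor $1$, to every closed subspace of $L^p(\mu)$, of any density. We do not claim global bounds on the higher derivatives.
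\item For a general space with a projectional skeleton and a $C^k$ Lipschitz bump, the proof of Theorem \ref{thm:skeleton} gives approximants whose modulus is a multiple of any prescribed gauge $\sigma$ with $t=o(\sigma)$. We do not know whether they can always be taken Lipschitz.
\end{enumerate}
\end{remark}

\appendix
\section{Failure for Banach-valued mappings}\label{app}

The seminorm $\|\cdot\|_\omega$ and the space $\VCs(X,Y)$ are defined for maps into a Banach space $Y$ as in the scalar case. The proof below borrows the averaging argument of Godefroy and Kalton \cite{GK}.

\begin{proposition}
There are a closed subspace $X\subset\ell_4$, a Banach space $Y$, a modulus $\omega$ satisfying \eqref{eq:mod}, and $f\in\VCs(X,Y)$ such that $\inf\{\|f-g\|_\omega:g\in C^1(X,Y)\}>0$.
\end{proposition}

\begin{proof}
Let $X\subset\ell_4$ be a closed subspace without the compact approximation property \cite[Section 1.g]{LT}. Every compact set lies in the closed convex hull of a null sequence. Hence there are $c>0$ and non-zero $y_n\to0$ in $X$ such that $\sup_n\|Ty_n-y_n\|\geq c$ for every compact operator $T$ on $X$.

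Choose $n_1<n_2<\cdots$ with $\|y_n\|\leq1/j$ for $n\geq n_j$, and put $\omega(t)=t+\sum_j\min(t,2^{-n_j})$. This modulus satisfies \eqref{eq:mod}. Since $2^n\omega(2^{-n})\leq2+\#\{j:n_j\leq n\}$, we have
\[
A:=\sup_n\|y_n\|\,2^n\omega(2^{-n})<\infty.
\]

The construction in Lemma \ref{lem:between} gives a strictly increasing gauge $\sigma\leq2\omega$ with $t=o(\sigma)$ and $\sigma=o(\omega)$. Let $Y$ be the Lipschitz-free space over $X$ with the metric $\sigma(\|x-y\|)$, and let $f:X\to Y$ be the canonical isometric embedding for this metric. Then $f\in\VCs(X,Y)$. Since $\sigma(t)\geq t$, there is a linear $\beta:Y\to X$ with $\|\beta\|\leq1$ and $\beta\circ f=\mathrm{Id}$. Since $t=o(\sigma)$, the space $Y$ has the Schur property \cite[Theorem 4.6]{Kalton}. As $X$ is reflexive, every bounded operator $X\to Y$ is therefore compact.

Let $g\in C^1(X,Y)$. Put $u_n=y_n/\|y_n\|$ and $v(\xi)=\sum_n2^{-n}\xi_nu_n$ for $\xi\in[0,1]^{\N}$. Integrating with respect to product Lebesgue measure, define
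\[
T=\int\beta\circ Dg(v(\xi))\,d\xi.
\]
The integrand is a continuous map from a compact space into the compact operators, so $T$ is compact. Write $v_n=v(\xi)-2^{-n}\xi_nu_n$ and $r=\beta\circ(g-f)$. Integrating first in $\xi_n$ gives
\[
Tu_n-u_n=2^n\int\big(r(v_n+2^{-n}u_n)-r(v_n)\big)\,d\xi.
\]
Hence $c\leq\sup_n\|Ty_n-y_n\|\leq A\|f-g\|_\omega$.
\end{proof}

\end{document}
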